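\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{qst}[thm]{Question}
\newtheorem*{repA}{Theorem \ref{thm:dc}}
\newtheorem*{repB}{Theorem \ref{thm:lambda_dc}}
\newtheorem*{repC}{Theorem \ref{thm:I0}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\DC}{\textnormal{DC}}
\begin{document}
\title{Reinhardt cardinals and the supercompactness of successor cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A cardinal \(\delta\) is \textit{\(\theta\)-strongly compact} if there is a \(\delta\)-complete fine ultrafilter on \(P_\delta(\theta)\), and \textit{\(\theta\)-supercompact} if there is a normal one. Without the Axiom of Choice, successor cardinals can have these properties. Under the Axiom of Determinacy, for example, \(\aleph_1\) is \(\theta\)-supercompact for \(\theta=\aleph_2\) and well beyond \cite{DH,Becker}.

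Large cardinals at and past the Kunen inconsistency are known to produce \textit{measurable} successor cardinals. Woodin \cite{SEM2} proved that \(\lambda^+\) is measurable in \(L(V_{\lambda+1})\) under \(I_0\). Cutolo \cite{Cutolo} obtained measurable successors from Berkeley cardinals, and Goldberg \cite{Measurable} obtained a proper class of them from a Reinhardt cardinal. It is natural to ask whether these cardinals are supercompact to any nontrivial degree. The normal fine ultrafilters of \cite{Measurable} do not decide this, since the completeness they are shown to have is only the critical point of the embedding they come from. Adkisson and Ben-Neria \cite{AB} bounded the strength of ultrafilters on wellordered sets in this context, and left open whether the reflection properties of \cite{Measurable} yield stronger kinds of ultrafilters. This note shows that they do.

Following Schlutzenberg, say \(\lambda\) is \textit{rank Berkeley} if for all \(\nu<\lambda\leq\Omega\), there is an elementary \(j:V_\Omega\to V_\Omega\) with \(\nu<\crit(j)<\lambda\). The supremum of the critical sequence of a Reinhardt embedding is rank Berkeley \cite[Section 2]{Measurable}. For \(\theta\geq\delta\), let \(r(\delta,\theta)\) be the order type of the set of regular cardinals in the interval \([\delta,\theta)\). Thus \(r(\delta,\delta^{+\alpha})\leq\alpha\).

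\begin{repA}[DC]
Suppose \(\lambda\) is rank Berkeley. There is a closed unbounded class \(C\) of cardinals such that if \(\eta\in C\) is singular and \(r(\eta^+,\theta)<\lambda\), then \(\eta^+\) is \(\theta\)-strongly compact. If in addition \(\eta\) is the supremum of an increasing \(\omega\)-sequence of supercompact cardinals, then \(\eta^+\) is \(\theta\)-supercompact.
\end{repA}

So under DC, a Reinhardt cardinal yields a proper class of successor cardinals \(\delta\) that are \(\delta^{+\alpha}\)-strongly compact for all \(\alpha<\lambda\). With more choice, we get normal ultrafilters at \(\lambda^+\) and can bound their number.

\begin{repB}[\(\DC_\lambda\)]
Suppose \(\lambda\) is rank Berkeley and \(r(\lambda^+,\theta)<\lambda\). Then \(\lambda^+\) is \(\theta\)-supercompact. In fact, the normal fine ultrafilters on \(P_{\lambda^+}(\theta)\) that contain every \(\omega\)-club form a nonempty wellorderable set of cardinality less than \(\lambda\).
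\end{repB}

The proof is local enough to give a consequence of \(I_0\) in ZFC.

\begin{repC}[ZFC]
Suppose there is an elementary \(j:L(V_{\lambda+1})\to L(V_{\lambda+1})\) with critical point below \(\lambda\). Then in \(L(V_{\lambda+1})\), the conclusion of Theorem \ref{thm:lambda_dc} holds for every \(\theta<\Theta\) with \(r(\lambda^+,\theta)<\lambda\). In particular, in \(L(V_{\lambda+1})\), \(\lambda^+\) is \(\lambda^{+\alpha}\)-supercompact whenever \(0<\alpha<\lambda\).
\end{repC}

In \cite{Inner}, Goldberg treats complete ultrafilters on ordinals as ``idealized ordinals'' and wellorders them. Small \textit{sets} of ordinals also resemble ordinals: almost all of them are fixed by a suitable embedding, and the measures on them are then as scarce as measures on ordinals. The passage from fixed points to measures is Woodin's proof of the Kunen inconsistency, in the form used in \cite{SEM2,Measurable}. The new ingredient is Lemma \ref{lma:fixed}, which produces the fixed points. It is modeled on Shelah's analysis of elementary submodels by their characteristic functions \cite{Shelah}. Strong compactness up to \(\delta^+\) can also be obtained by integrating measures as in \cite{DH}, but that method gives no evident way past \(\delta^{+\omega}\).

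We do not obtain \(\theta\)-supercompactness for all \(\theta\), and that problem remains open. Proposition \ref{prp:limit} shows that the bound \(r(\delta,\theta)<\lambda\) is exactly where our method stops.

\subsection{Preliminaries}
We work in ZF and state all uses of choice. The principle \(\DC_\lambda\) allows \(\lambda\) successive choices, each depending on the earlier ones, and DC is \(\DC_\omega\).

If \(\lambda\) is rank Berkeley, the embedding \(j:V_\Omega\to V_\Omega\) can be taken to fix any finitely many given ordinals below \(\Omega\). To see this, apply the definition to \(V_{\Omega'+1}\), where \(\Omega'\) codes these ordinals together with \(\Omega\), and restrict. A cardinal \(\kappa\) is \textit{supercompact} if for all \(\zeta>\kappa\) and \(q\in V_\zeta\), there are \(\bar\zeta<\kappa\) and an elementary \(\pi:V_{\bar\zeta}\to V_\zeta\) with \(q\in\ran(\pi)\) and \(\pi(\crit(\pi))=\kappa\). If \(\gamma<\kappa\) lies in the range of such a \(\pi\), then \(V_\gamma\subseteq\ran(\pi)\).

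The set \(P_\delta(\theta)\) consists of the subsets of \(\theta\) of cardinality less than \(\delta\). A filter on it is \textit{fine} if it contains \(\{\sigma:\alpha\in\sigma\}\) for each \(\alpha<\theta\). It is \textit{normal} if it is closed under the diagonal intersections \(\{\sigma:\forall\alpha\in\sigma\ (\sigma\in A_\alpha)\}\). An ultrafilter is normal just in case every function \(g\) with \(g(\sigma)\in\sigma\) almost everywhere is constant almost everywhere. An \textit{\(\omega\)-club} is a \(\subseteq\)-cofinal subset of \(P_\delta(\theta)\) that is closed under unions of increasing \(\omega\)-sequences. A \textit{ladder} for a limit ordinal \(\gamma\) is an increasing cofinal function from \(\cf(\gamma)\) to \(\gamma\).

\section{The fixed points in \(P_\delta(\theta)\)}
Fix an infinite cardinal \(\eta\), and call a set \textit{small} if it is empty or is the range of a function on \(V_\eta\). Subsets, images and binary products of small sets are small. Say \(\eta\) is \textit{collecting} if \(\eta^+\) is not small and for every sequence \(\langle A_\alpha:\alpha<\eta\rangle\) of nonempty sets, some small set meets every \(A_\alpha\).

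Throughout this section, \(\eta\) is collecting, \(\delta=\eta^+\leq\theta\), and \(P=P_\delta(\theta)\). Thus \(P\) is the set of small subsets of \(\theta\).

\begin{lma}\label{lma:union}
The cardinal \(\delta\) is regular, and if \(Z\subseteq P\) is small, then \(\bigcup Z\in P\).
\end{lma}
\begin{proof}
Suppose \(\langle\beta_\alpha:\alpha<\eta\rangle\) is a sequence of nonzero ordinals below \(\delta\) with supremum \(\delta\). Take a small set \(Y\) of functions on \(\eta\) containing a surjection onto each \(\beta_\alpha\). Then \(\delta\) is contained in an image of \(Y\times\eta\), which is impossible. So \(\delta\) is regular. The order types of the members of \(Z\) form a small subset of \(\delta\), and so they are bounded by some \(\beta<\delta\). Hence \(\bigcup Z\) is an image of a subset of \(Z\times\beta\).
\end{proof}

Let \(E\) be the set of elementary embeddings from \(V_{\theta+\omega}\) to itself, including the identity, that fix \(\eta\), \(\theta\), and every regular cardinal in \([\delta,\theta)\). For an embedding \(e\) acting on \(P\), let \(\Fix(e)=\{\sigma\in P:e(\sigma)=\sigma\}\). This set is closed under countable unions. Although \(e\) may move many ordinals below \(\theta\), each of them belongs to a fixed point:

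\begin{lma}[DC]\label{lma:fixed}
If \(Y\subseteq E\) is small and \(\tau\in P\), there is some \(\sigma\in P\) such that \(\tau\subseteq\sigma\) and \(e(\sigma)=\sigma\) for all \(e\in Y\).
\end{lma}
\begin{proof}
We choose sets \(\tau_0\subseteq\tau_1\subseteq\cdots\) in \(P\) and small sets \(W_0\subseteq W_1\subseteq\cdots\) of ladders for limit ordinals below \(\theta\). Let \(\tau_0=\tau\cup\eta\). Given \(\tau_n\), use that \(\eta\) is collecting to choose \(W_n\) containing a ladder for each limit ordinal in \(\tau_n\). Then form \(\tau_{n+1}\) by adding to \(\tau_n\):
\begin{enumerate}
\item the predecessor of each successor ordinal in \(\tau_n\);
\item each \(c(\xi)\) with \(c\in W_n\) and \(\xi\in\tau_n\cap\dom(c)\);
\item each element of \(e(\tau_n)\), for \(e\in Y\);
\item the least \(\xi\) such that \(c(\xi)\geq\beta\), if there is one, for \(e\in Y\), \(c\in e(W_n)\) and \(\beta\in\tau_n\).
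\end{enumerate}
Clauses 1 and 2 add a small set, and so does clause 3 by Lemma \ref{lma:union}. For clause 4, note that if \(s\) maps \(V_\eta\) onto \(W_n\), then \((e,x)\mapsto e(s)(x)\) maps \(Y\times V_\eta\) onto \(\bigcup_{e\in Y}e(W_n)\). Hence \(\tau_{n+1}\in P\).

Let \(\sigma=\bigcup_n\tau_n\), and fix \(e\in Y\). Then \(e(\sigma)=\bigcup_n e(\tau_n)\), which is contained in \(\sigma\) by clause 3.

For the reverse inclusion, take \(\beta\in\sigma\). Since \(e(\beta)\geq\beta\), there is a least \(\gamma\in e(\sigma)\) with \(\gamma\geq\beta\). Assume towards a contradiction that \(\gamma>\beta\), and fix \(n\) such that \(\beta\in\tau_n\) and \(\gamma\in e(\tau_n)\). If \(\gamma\) were a successor, then by clause 1 and elementarity its predecessor would lie in \(e(\tau_{n+1})\), contrary to minimality. So \(\gamma\) is a limit ordinal, and \(e(W_n)\) contains a ladder \(c:\rho\to\gamma\), where \(\rho=\cf(\gamma)\). By clause 4, there is some \(\xi\in\tau_{n+1}\cap\rho\) with \(c(\xi)\geq\beta\).

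We claim there is some \(\xi'\in e(\tau_{n+1})\) with \(\xi\leq\xi'<\rho\). If \(\rho\leq\eta\), take \(\xi'=\xi\), noting that \(\eta=e(\eta)\subseteq e(\tau_0)\). Otherwise \(\rho\) is a regular cardinal in \([\delta,\theta)\), so \(e(\rho)=\rho\), and we can take \(\xi'=e(\xi)\).

By clause 2 and elementarity, \(c(\xi')\in e(\tau_{n+2})\). But \(\beta\leq c(\xi')<\gamma\), which contradicts the minimality of \(\gamma\).
\end{proof}

We now define two filters on \(P\) that concentrate on fixed points. A \textit{code} is a pair \((\tau,s)\) with \(\tau\in P\) and \(s:V_\eta\to E\). It codes the set of \(\sigma\in P\) that contain \(\tau\) and are fixed by every member of \(\ran(s)\). Let \(\mathcal F\) be the family of subsets of \(P\) that contain a coded set.

\begin{lma}[DC]\label{lma:F}
The family \(\mathcal F\) is a proper, fine, \(\delta\)-complete filter, and \(\Fix(e)\in\mathcal F\) for all \(e\in E\). If \(\zeta>\theta+\omega\cdot2\) is a limit ordinal and \(X\prec V_\zeta\) is small with \(\eta,\theta\in X\), then \(\bigcap(\mathcal F\cap X)\neq\emptyset\).
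\end{lma}
\begin{proof}
Coded sets are nonempty by Lemma \ref{lma:fixed}. If \(Z\) is a small nonempty set of codes, then \(\bigcup_{(\tau,s)\in Z}\tau\) and \(\bigcup_{(\tau,s)\in Z}\ran(s)\) are small. Therefore the intersection of the sets coded in \(Z\) is itself coded. Since \(\eta\) is collecting, it follows that \(\mathcal F\) is a \(\delta\)-complete filter. Fineness and \(\Fix(e)\in\mathcal F\) are immediate. Finally, by elementarity every \(A\in\mathcal F\cap X\) contains a set with a code in \(X\), and the codes in \(X\) form a small set.
\end{proof}

Let \(\mathcal N\) be the least family of subsets of \(P\) that contains the \(\omega\)-clubs and is closed under supersets, finite intersections and diagonal intersections. To see that it is proper, we need a L\"owenheim--Skolem property. Say \(\eta\) \textit{has hulls} if for every limit ordinal \(\Omega>\eta\), every small subset of \(V_\Omega\) is contained in a small elementary substructure of \(V_\Omega\).

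\begin{lma}[DC]\label{lma:N}
If \(\eta\) has hulls, then every small subset of \(\mathcal N\) has nonempty intersection. Moreover \(\mathcal N\) is a proper, normal, fine, \(\delta\)-complete filter, and \(\Fix(e)\in\mathcal N\) for all \(e\in E\).
\end{lma}
\begin{proof}
Generate \(\mathcal N\) from the \(\omega\)-clubs by applying the three operations in transfinitely many stages. Let \(\Omega\) be a large limit ordinal such that \(V_\Omega\) contains the sequence of stages. Given a small \(Z\subseteq\mathcal N\), use DC to choose small \(X_n\prec V_\Omega\) such that \(X_n\cup\{X_n\cap\theta\}\subseteq X_{n+1}\), where \(X_0\) includes \(Z\cup\eta\) and has \(\eta\), \(\theta\) and the sequence of stages as elements. Let \(X=\bigcup_nX_n\) and \(\sigma=X\cap\theta\). Then \(X\prec V_\Omega\) and \(\sigma\in P\). Each \(a\in P\cap X\) is a subset of \(\sigma\), since \(\eta\subseteq X\).

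We show that \(\sigma\in A\) for all \(A\in\mathcal N\cap X\), by induction on the stage at which \(A\) appears. If \(A\) is an \(\omega\)-club, choose an increasing sequence of sets \(a_n\in A\cap X\) with \(X_n\cap\theta\subseteq a_n\). Their union is \(\sigma\), so \(\sigma\in A\). Otherwise \(A\) is obtained from earlier sets by one of the three operations, and by elementarity there is a witness to this in \(X\). Supersets and finite intersections are handled by the induction hypothesis. If \(A\) is the diagonal intersection of a sequence \(\langle A_\alpha:\alpha<\theta\rangle\in X\) of earlier sets, then for \(\alpha\in\sigma\) we have \(A_\alpha\in X\) and hence \(\sigma\in A_\alpha\). So again \(\sigma\in A\).

In particular \(\sigma\in\bigcap Z\), and \(\mathcal N\) is proper. For each \(\tau\in P\), the set \(\{\sigma\in P:\tau\subseteq\sigma\}\) is an \(\omega\)-club. This gives fineness, and the case \(\tau=\eta\) together with normality gives \(\delta\)-completeness. Each \(\Fix(e)\) is an \(\omega\)-club by Lemma \ref{lma:fixed}.
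\end{proof}

The next lemma is Woodin's argument. It applies to any elementary self-embedding \(j\) of a transitive structure that contains the power set of \(P\), its short sequences, and the filter in question.

\begin{lma}\label{lma:woodin}
Suppose \(\mathcal G\) is a filter on \(P\) and \(j\) is an elementary embedding with critical point \(\kappa\) such that \(j(P)=P\), \(j(\mathcal G)=\mathcal G\), and \(\Fix(j)\in\mathcal G\). Then there is no \(\kappa\)-sequence of subsets of \(P\) that are pairwise distinct modulo \(\mathcal G\).
\end{lma}
\begin{proof}
Write \(\equiv\) for equality modulo \(\mathcal G\). For every \(A\subseteq P\), the sets \(A\) and \(j(A)\) agree on \(\Fix(j)\), so \(j(A)\equiv A\). Suppose \(\langle A_\xi:\xi<\kappa\rangle\) is a counterexample, and let \(\langle B_\xi:\xi<j(\kappa)\rangle\) be its image under \(j\). Since \(j(B_\kappa)\equiv B_\kappa\), the set \(j(B_\kappa)\) is equivalent to a term of the second sequence. By elementarity, \(B_\kappa\equiv A_\xi\) for some \(\xi<\kappa\). But then \(B_\kappa\equiv j(A_\xi)=B_\xi\), although the terms of the second sequence are pairwise inequivalent.
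\end{proof}

\section{The ultrafilters}
The next two lemmas are due in substance to Goldberg \cite{Measurable}, building on Asper\'o \cite{Aspero}. We prove them in the form we need. The first uses the same device as the wellordering lemma of \cite{Inner}, applying an embedding to a rapidly increasing sequence of counterexamples.

\begin{lma}\label{lma:reflection}
Suppose \(\lambda\) is rank Berkeley, \(\nu<\lambda\), and \(\gamma\) is an ordinal. There is an ordinal \(\beta\) with the following property. For every limit ordinal \(\zeta>\max(\gamma,\lambda)\) and every \(q\in V_\zeta\), there are \(\bar\zeta<\beta\) and an elementary \(\pi:V_{\bar\zeta}\to V_\zeta\) such that \(q\in\ran(\pi)\) and \(\pi\) fixes \(\gamma\) and all ordinals \(\leq\nu\).
\end{lma}
\begin{proof}
Suppose that for every \(\beta\), some pair \((\zeta,q)\) is a counterexample. For \(\xi<\lambda\), let \(\beta_\xi=\sup_{\xi'<\xi}(\zeta_{\xi'}+1)\), and let \(\zeta_\xi\) be least such that for some \(q\), \((\zeta_\xi,q)\) is a counterexample for \(\beta_\xi\). Let \(\Omega\) be a limit ordinal above \(\sup_{\xi<\lambda}\zeta_\xi\). Take \(j:V_\Omega\to V_\Omega\) fixing \(\gamma\) and \(\lambda\) whose critical point \(\kappa\) lies strictly between \(\nu\) and \(\lambda\). The two sequences are definable over \(V_\Omega\) from \(\gamma\), \(\nu\) and \(\lambda\), so \(j\) fixes them.

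If \((\zeta_\kappa,q)\) is a counterexample for \(\beta_\kappa\), then \((\zeta_{j(\kappa)},j(q))\) is one for \(\beta_{j(\kappa)}\). But \(\zeta_\kappa<\beta_{j(\kappa)}\), so \(\pi=j\restriction V_{\zeta_\kappa}\) shows that it is not.
\end{proof}

\begin{lma}\label{lma:collection}
Suppose there is a rank Berkeley cardinal. For every ordinal \(\gamma\) there is an ordinal \(\beta\) such that for every sequence \(\langle A_\alpha:\alpha<\gamma\rangle\) of nonempty sets, the range of some function on \(V_\beta\) meets every \(A_\alpha\).
\end{lma}
\begin{proof}
We argue by induction on \(\gamma\), and only the limit case needs proof. Let \(\beta_0\) work for all ordinals below \(\gamma\), and let \(\beta_1\) be given by Lemma \ref{lma:reflection} for \(\gamma\) and \(\nu=0\). Given \(\langle A_\alpha:\alpha<\gamma\rangle\), let \(B_\xi\) be the set of functions from \(V_{\beta_0}\) to \(\bigcup_\alpha A_\alpha\) whose range meets \(A_\alpha\) for all \(\alpha<\xi\). For \(\xi<\gamma\), this set is nonempty.

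Take \(\pi:V_{\bar\zeta}\to V_\zeta\) with \(\bar\zeta<\beta_1\), \(\pi(\gamma)=\gamma\), and \(\langle B_\xi:\xi<\gamma\rangle\in\ran(\pi)\). For each \(\xi<\gamma\), the range of \(\pi\) meets \(B_{\pi(\xi)}\), which is a subset of \(B_\xi\). So the range of the partial function \((x,y)\mapsto\pi(x)(y)\) on \(V_{\beta_1}\times V_{\beta_0}\) meets every \(A_\alpha\). Thus \(\beta=\max(\beta_0,\beta_1)+\omega\) works.
\end{proof}

\begin{thm}[DC]\label{thm:dc}
Suppose \(\lambda\) is rank Berkeley. There is a closed unbounded class \(C\) of cardinals such that if \(\eta\in C\) is singular and \(r(\eta^+,\theta)<\lambda\), then \(\eta^+\) is \(\theta\)-strongly compact. If in addition \(\eta\) is the supremum of an increasing \(\omega\)-sequence of supercompact cardinals, then \(\eta^+\) is \(\theta\)-supercompact.
\end{thm}
\begin{proof}
Let \(C\) be the class of cardinals \(\eta>\lambda\) such that for all \(\gamma<\eta\) and \(\nu<\lambda\), the following three ordinals are below \(\eta\): the least \(\beta\) as in Lemma \ref{lma:reflection}, the least \(\beta\) as in Lemma \ref{lma:collection}, and the least nonzero ordinal that is not a surjective image of \(V_\gamma\). This class is closed and unbounded. Fix a singular \(\eta\in C\).

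We first check that \(\eta\) is collecting. If \(f\) maps \(V_\eta\) into the ordinals, then \(f[V_\gamma]\) has order type less than \(\eta\) for each \(\gamma<\eta\). So \(\ran(f)\) injects into \(\eta\times\eta\), and \(\eta^+\) is not small. Next, let \(\langle A_\alpha:\alpha<\eta\rangle\) be a sequence of nonempty sets, and let \(c\) be a ladder for \(\eta\). For \(i<\cf(\eta)\), let \(B_i\) be the set of functions from \(V_\eta\) to \(\bigcup_\alpha A_\alpha\) whose range meets \(A_\alpha\) for all \(\alpha<c(i)\). Each \(B_i\) is nonempty by the definition of \(C\). Since \(\cf(\eta)<\eta\), some small \(Z\subseteq\bigcup_iB_i\) meets every \(B_i\). The union of the ranges of the members of \(Z\) is an image of \(Z\times V_\eta\), and it meets every \(A_\alpha\).

Let \(\delta=\eta^+\) and \(P=P_\delta(\theta)\), and fix a limit ordinal \(\zeta>\theta+\omega\cdot2\). Take \(j:V_\zeta\to V_\zeta\) fixing \(\eta\) and \(\theta\) whose critical point \(\kappa\) satisfies \(r(\delta,\theta)<\kappa<\lambda\). The increasing enumeration of the regular cardinals in \([\delta,\theta)\) is fixed by \(j\) and has length less than \(\kappa\), so \(j\) fixes each of them. Hence \(j\restriction V_{\theta+\omega}\in E\). Since \(\mathcal F\) is definable over \(V_\zeta\) from \(\eta\) and \(\theta\), Lemmas \ref{lma:F} and \ref{lma:woodin} apply to \(j\) and \(\mathcal F\). Disjoint positive sets are distinct modulo \(\mathcal F\), so for every \(g:P\to\theta\),
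\begin{equation}\label{eq:few}
Z_g=\{\xi<\theta:g^{-1}[\{\xi\}]\text{ is }\mathcal F\text{-positive}\}\quad\text{has cardinality less than }\kappa.
\end{equation}

We now extend \(\mathcal F\) to a \(\kappa\)-complete ultrafilter. By the definition of \(C\), there is an elementary \(\pi:V_{\bar\zeta}\to V_\zeta\) with \(\bar\zeta<\eta\) that fixes all ordinals \(\leq\kappa\) and has \(\eta\) and \(\theta\) in its range. Let \(\pi(\bar P)=P\) and \(\pi(\bar{\mathcal F})=\mathcal F\). The range of \(\pi\) is small, so by Lemma \ref{lma:F} there is some \(\sigma\in\bigcap\pi[\bar{\mathcal F}]\). The derived ultrafilter
\[\bar{\mathcal U}=\{A\subseteq\bar P:\sigma\in\pi(A)\}\]
belongs to \(V_{\bar\zeta}\), extends \(\bar{\mathcal F}\), and is \(\kappa\)-complete. By elementarity, \(\mathcal U=\pi(\bar{\mathcal U})\) is a \(\kappa\)-complete ultrafilter on \(P\) extending \(\mathcal F\). In particular it is fine.

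In fact \(\mathcal U\) is \(\delta\)-complete. Given \(g:P\to\eta\), the \(\delta\)-completeness of \(\mathcal F\) implies that \(g^{-1}[Z_g]\in\mathcal F\). By (\ref{eq:few}) and \(\kappa\)-completeness, \(g\) is constant on a set in \(\mathcal U\). This proves the first assertion.

Now suppose \(\eta\) is the supremum of an increasing \(\omega\)-sequence of supercompact cardinals. We check that \(\eta\) has hulls. Let \(\Omega>\eta\) be a limit ordinal and let \(s:V_\eta\to V_\Omega\). Using DC, choose ordinals \(\gamma_n\) cofinal in \(\eta\) and elementary embeddings \(\pi_n:V_{\zeta_n}\to V_{\Omega+\omega}\), with \(\zeta_n\leq\gamma_{n+1}<\eta\), such that:
\begin{itemize}
\item \(V_{\gamma_n}\cup\{s,\Omega\}\subseteq\ran(\pi_n)\);
\item \(\ran(\pi_{n+1})\) contains a function from \(V_{\zeta_n}\) onto \(X_n=\ran(\pi_n)\cap V_\Omega\).
\end{itemize}
The sets \(X_n\) form an increasing chain of elementary substructures of \(V_\Omega\). Their union is small and contains \(\ran(s)\), as required.

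We can therefore repeat the construction of \(\mathcal U\) with \(\mathcal N\) in place of \(\mathcal F\) and Lemma \ref{lma:N} in place of Lemma \ref{lma:F}. The result is a fine \(\delta\)-complete ultrafilter \(\mathcal U\) extending \(\mathcal N\). Suppose \(g:P\to\theta\) and \(g(\sigma)\in\sigma\) for \(\mathcal U\)-almost all \(\sigma\). For each \(\xi\notin Z_g\), the set \(\{\sigma:g(\sigma)\neq\xi\}\) belongs to \(\mathcal N\). Taking the diagonal intersection of these sets shows that \(g(\sigma)\in Z_g\) for \(\mathcal U\)-almost all \(\sigma\). By (\ref{eq:few}), \(g\) is constant on a set in \(\mathcal U\). So \(\mathcal U\) is normal.
\end{proof}

Under \(\DC_\lambda\), the measures on \(P_{\lambda^+}(\theta)\) can be listed outright.

\begin{thm}[\(\DC_\lambda\)]\label{thm:lambda_dc}
Suppose \(\lambda\) is rank Berkeley and \(r(\lambda^+,\theta)<\lambda\). Then \(\lambda^+\) is \(\theta\)-supercompact. In fact, the normal fine ultrafilters on \(P_{\lambda^+}(\theta)\) that contain every \(\omega\)-club form a nonempty wellorderable set of cardinality less than \(\lambda\).
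\end{thm}
\begin{proof}
If \(\kappa<\lambda\) is the critical point of an embedding of some \(V_\Omega\) with \(\Omega>\lambda\), and \(\alpha<\kappa\), then \(\kappa\) does not inject into \(V_\alpha\). So by \(\DC_\lambda\), \(V_\alpha\) is wellorderable of cardinality less than \(\kappa\). Such critical points are cofinal in \(\lambda\), so \(|V_\lambda|=\lambda\) by \(\DC_\lambda\) again. Thus for \(\eta=\lambda\), the small sets are the wellorderable sets of cardinality at most \(\lambda\). It follows from \(\DC_\lambda\) that \(\lambda\) is collecting and has hulls.

Let \(P=P_{\lambda^+}(\theta)\). As in the previous proof, take \(j:V_\zeta\to V_\zeta\) fixing \(\lambda\) and \(\theta\) whose critical point \(\kappa\) satisfies \(r(\lambda^+,\theta)<\kappa<\lambda\). Then \(j(\mathcal N)=\mathcal N\) and \(\Fix(j)\in\mathcal N\). By Lemma \ref{lma:woodin} and \(\DC_\lambda\), for some \(\mu<\kappa\) there is a sequence \(\langle A_\xi:\xi<\mu\rangle\) such that every subset of \(P\) is equal modulo \(\mathcal N\) to some \(A_\xi\).

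Partition \(P\) into cells according to the value of \(\{\xi<\mu:\sigma\in A_\xi\}\). There are at most \(2^\mu<\kappa\) cells. Since \(\mathcal N\) is proper and \(\lambda^+\)-complete, some cell is \(\mathcal N\)-positive. If \(T\) is a positive cell, then each \(A_\xi\) contains \(T\) or is disjoint from it, so
\[\mathcal U_T=\{A\subseteq P:A\cup(P\setminus T)\in\mathcal N\}\]
is an ultrafilter. It inherits normality, fineness and \(\lambda^+\)-completeness from \(\mathcal N\), and it contains every \(\omega\)-club.

Conversely, a normal ultrafilter that contains every \(\omega\)-club extends \(\mathcal N\), and it is \(\lambda^+\)-complete because it contains \(\{\sigma:\lambda\subseteq\sigma\}\). It therefore contains a positive cell \(T\), and so it equals \(\mathcal U_T\).
\end{proof}

Recall that \(\Theta\) denotes the supremum of the ordinals that are surjective images of \(V_{\lambda+1}\) in \(L(V_{\lambda+1})\). We use two standard facts about \(I_0\) \cite{SEM2,Dimonte}: \(L(V_{\lambda+1})\) satisfies \(\DC_\lambda\), and \(\Theta\) is weakly inaccessible in \(L(V_{\lambda+1})\).

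\begin{thm}[ZFC]\label{thm:I0}
Suppose there is an elementary \(j:L(V_{\lambda+1})\to L(V_{\lambda+1})\) with critical point below \(\lambda\). Then in \(L(V_{\lambda+1})\), the conclusion of Theorem \ref{thm:lambda_dc} holds for every \(\theta<\Theta\) with \(r(\lambda^+,\theta)<\lambda\). In particular, in \(L(V_{\lambda+1})\), \(\lambda^+\) is \(\lambda^{+\alpha}\)-supercompact whenever \(0<\alpha<\lambda\).
\end{thm}
\begin{proof}
Let \(M=L(V_{\lambda+1})\) and \(\kappa=\crit(j)\). Here \(\lambda\) is the supremum of the critical sequence of \(j\), so every ordinal below \(\lambda\) that \(j\) fixes is below \(\kappa\). Cardinals, cofinalities, \(P\) and \(\mathcal N\) are computed in \(M\). Since \(M\) satisfies \(\DC_\lambda\) and \(|V_\lambda|=\lambda\), the cardinal \(\lambda\) is collecting and has hulls in \(M\).

Suppose \(\theta\) is the least counterexample. Then \(j(\theta)=\theta\), so \(j\) fixes \(r(\lambda^+,\theta)\). This ordinal is therefore less than \(\kappa\), and so \(j\) fixes every regular cardinal in \([\lambda^+,\theta)\). Also \(j(\mathcal N)=\mathcal N\). It suffices to show that \(\Fix(j)\) belongs to \(M\) and is an \(\omega\)-club there, for then the proofs of Lemma \ref{lma:woodin} and Theorem \ref{thm:lambda_dc} apply to \(j\) and show that \(\theta\) is not a counterexample.

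Since \(\theta<\Theta\) and \(\lambda\)-sequences from \(V_{\lambda+1}\) are coded in \(V_{\lambda+1}\), there is a surjection \(s:V_{\lambda+1}\to P\) in \(M\). The map \(j\restriction V_{\lambda+1}\) belongs to \(M\), being determined by \(j\restriction V_\lambda\). As \(j(s(x))=j(s)(j(x))\), we have \(j\restriction P\in M\). Hence \(\Fix(j)\in M\), and this set is closed under countable unions.

To see that it is cofinal, carry out the recursion of Lemma \ref{lma:fixed} in \(V\) with \(Y=\{j\}\), choosing each \(W_n\) to be a set that is small in \(M\). The set \(\tau_{n+1}\) is defined in \(M\) from \(\tau_n\), \(W_n\), \(j(\tau_n)\) and \(j(W_n)\), so it belongs to \(P\). The sequence \(\langle\tau_n:n<\omega\rangle\) belongs to \(M\), because it is the pointwise image under \(s\) of a sequence from \(V_{\lambda+1}\). The rest of the proof of Lemma \ref{lma:fixed} is unchanged.

For the last assertion, \(\lambda^{+\alpha}<\Theta\) since \(\Theta\) is weakly inaccessible in \(M\), and \(r(\lambda^+,\lambda^{+\alpha})\leq\alpha\).
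\end{proof}

Finally, the hypothesis on regular cardinals cannot be removed from Lemma \ref{lma:fixed}.

\begin{prp}\label{prp:limit}
Suppose \(\delta\leq\theta\), and \(j:V_\zeta\to V_\zeta\) is an elementary embedding that fixes \(\delta\) and \(\theta\), where \(\zeta>\theta\) is a limit ordinal. If \(\crit(j)<r(\delta,\theta)\), then no proper fine filter on \(P_\delta(\theta)\) contains \(\Fix(j)\).
\end{prp}
\begin{proof}
Let \(\rho\) be the \(\crit(j)\)-th regular cardinal in \([\delta,\theta)\). Then \(j(\rho)\) is regular and \(\rho<j(\rho)<\theta\), so \(\beta=\sup j[\rho]\) is less than \(j(\rho)\). For any \(\sigma\in P_\delta(\theta)\), the set \(\sigma\cap\rho\) is bounded in \(\rho\), and hence \(j(\sigma)\cap j(\rho)\subseteq\beta\). So no fixed point of \(j\) has \(\beta\) as an element.
\end{proof}

\section{Questions}
The first case we cannot treat is the one where \(\theta\) is the supremum of the first \(\lambda\) regular cardinals above \(\lambda\).

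\begin{qst}
Under \(I_0\), is \(\lambda^+\) \(\theta\)-supercompact in \(L(V_{\lambda+1})\) for every \(\theta<\Theta\)?
\end{qst}
\begin{qst}
Does a rank Berkeley cardinal imply that some successor cardinal is \(\theta\)-strongly compact for all ordinals \(\theta\)?
\end{qst}
\begin{qst}
Can DC be dropped from Theorem \ref{thm:dc}? Can its ultrafilters be made normal without assuming supercompact cardinals?
\end{qst}

\end{document}
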